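\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\LL}{\mathfrak L}
\newcommand{\HH}{\mathcal H}
\newcommand{\Si}{\operatorname{Si}}

\begin{document}
\title[Symmetry breaking for optimal partitions]
{Symmetry breaking for optimal spectral partitions of the square and the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four equal squares minimize the largest first Dirichlet eigenvalue among
partitions of a square into four cells, and four equal sectors do the same in a
disk. Bogosel and Bonnaillie-No\"el conjectured that these two partitions, and
the partition of a disk into five equal sectors, also minimize the sum of the
eigenvalues and every $p$-mean. We disprove the conjecture in all three cases.
For four cells we show that the symmetric partition is optimal exactly when
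$p\ge p_*$, for a critical exponent $5/2<p_*<\infty$.
\end{abstract}

\maketitle

\section{Introduction}
Sums of first Dirichlet eigenvalues of disjoint sets enter the theory of free
boundaries through the following inequality \cite{fh}, on which the monotonicity
formula of Alt-Caffarelli-Friedman \cite{acf} rests.

\bigskip

\noindent{\bf Theorem A } \emph{[Friedland-Hayman] Let $D_1,D_2$ be disjoint
nonempty open subsets of $\mathbb S^{n-1}$, and write
$\lambda_1(D_i)=\alpha_i(\alpha_i+n-2)$ with $\alpha_i\ge0$. Then
$\alpha_1+\alpha_2\ge2$. In particular
$\lambda_1(D_1)+\lambda_1(D_2)\ge 2(n-1)$.}

\bigskip

Thus two hemispheres minimize the sum of the two eigenvalues as well as the
larger one. The same two problems can be posed for any number of cells. Let
$\Omega\subset\mathbb R^2$ be a bounded domain with Dirichlet eigenvalues
$\lambda_1(\Omega)<\lambda_2(\Omega)\le\cdots$. A $k$-partition of $\Omega$ is a
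family of $k$ pairwise disjoint nonempty open subsets $D_1,\dots,D_k$. Taking
infima over all $k$-partitions, set
$$
\LL_{k,p}(\Omega)=\inf\Big(\frac1k\sum_{i=1}^k\lambda_1(D_i)^p\Big)^{1/p}
\quad(1\le p<\infty),\qquad
\LL_{k,\infty}(\Omega)=\inf\,\max_i\lambda_1(D_i).
$$
Existence and regularity of optimal partitions were studied by
Conti-Terracini-Verzini \cite{ctv} and Caffarelli-Lin \cite{cl}. For $p=\infty$
they can sometimes be identified \cite{hht}:

\bigskip

\noindent{\bf Theorem B } \emph{[Helffer, Hoffmann-Ostenhof, Terracini] Let
$\Omega$ be piecewise smooth with no cusps. Then
$\LL_{k,\infty}(\Omega)\ge\lambda_k(\Omega)$, with equality if and only if some
eigenfunction with eigenvalue $\lambda_k(\Omega)$ has $k$ nodal domains.}

\bigskip

We need only the inequality and the ``if'' part, which follow from the min-max
principle. They show that four equal squares are optimal for $p=\infty$ in a
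square, and that four equal sectors are optimal for $p=\infty$ in a disk. There
has been further progress on the case $p=\infty$ recently. Sundqvist \cite{su}
proved that three equal sectors are optimal in a disk, and Zhang \cite{zh} proved
the honeycomb conjecture for $\LL_{k,\infty}$ as $k\to\infty$.

Less is known for finite $p$. Helffer and Hoffmann-Ostenhof \cite{hh} showed that
$\LL_{2,1}$ and $\LL_{2,\infty}$ can differ. Their obstruction is of first
order: a nodal partition can minimize the sum only if the eigenfunction has the
same $L^2$ norm on all the cells. This obstruction is absent for the symmetric
partitions above. The sum was studied numerically by Bourdin-Bucur-Oudet
\cite{bbo}, and general $p$ by Bogosel and Bonnaillie-No\"el, whose computations
led to the following statement \cite[Conjecture 6.1, parts 1 and 2]{bb}.

\bigskip

\noindent{\bf Conjecture C } \emph{[Bogosel, Bonnaillie-No\"el] If $\Omega$ is a
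disk and $k\in\{2,3,4,5\}$, then $\LL_{k,p}(\Omega)$ does not depend on $p$ and
is attained by $k$ equal sectors. If $\Omega$ is a square and $k\in\{2,4\}$, then
$\LL_{k,p}(\Omega)$ does not depend on $p$.}

\bigskip

We show that the conjecture fails in each case with $k\ge4$.

\begin{thm}\label{thm1}
Let $\Omega$ be a square or a disk. Then
$$\LL_{4,p}(\Omega)<\LL_{4,\infty}(\Omega)=\lambda_4(\Omega),\qquad 1\le p\le \tfrac52.$$
\end{thm}

By Theorem B, four cells with a common first eigenvalue have $p$-mean at least
$\lambda_4(\Omega)$. Hence \emph{no partition of a square or a disk into four
congruent cells minimizes the sum of the first eigenvalues}.

Our second theorem concerns five cells. Let $j_{\nu,n}$ be the $n$th positive zero
of the Bessel function $J_\nu$. A sector of the unit disk with opening $2\pi/k$
has first eigenvalue $j_{k/2,1}^2$.

\begin{thm}\label{thm2}
Let $\Omega$ be the unit disk. Then $\LL_{5,p}(\Omega)<j_{5/2,1}^2$ for
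$1\le p\le \frac{11}{10}$. In particular, five equal sectors do not minimize the
sum.
\end{thm}

For four cells we also prove a corrected form of the conjecture.

\begin{thm}\label{thm3}
Let $\Omega$ be a square or a disk. There is $p_*=p_*(\Omega)\in(\frac52,\infty)$
such that $\LL_{4,p}(\Omega)=\lambda_4(\Omega)$ if and only if $p\ge p_*$.
\end{thm}

We do not determine $p_*$ or the shape of the minimizers for $p<p_*$, and we do
not treat the cases $k=2,3$ of the conjecture.

Theorems \ref{thm1} and \ref{thm2} come from a second variation. For the class of
partitions whose cells have equal eigenvalues, the second variation was studied by
Berkolaiko-Kuchment-Smilansky \cite{bks} and Berkolaiko-Canzani-Cox-Marzuola
\cite{bccm}; in that class the nodal partitions of Theorem B are stable. Our
deformations leave that class, and their effect is measured by the resolvent of
the Laplacian. The common vertex of the cells must survive the deformation.
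Because a point has zero capacity, this costs nothing at second order. For five
sectors we use functions that change sign after one turn around the vertex. This
is the Aharonov-Bohm description of partitions, for which see \cite{bhh}.

Section two contains the instability criterion and the proof of Theorem
\ref{thm1}. The criterion is applied to five sectors in section three. Section
four contains a lower bound for arbitrary partitions, which gives Theorem
\ref{thm3}.

\section{Proof of Theorem \ref{thm1}}

By scaling we may take $\Omega=(0,\pi)^2$ or the unit disk. Let $O$ be the center
of $\Omega$. We treat three configurations together:
\begin{itemize}
\item[(i)] the square, with $k=4$, $\lambda=8$ and $w=C\sin2x\,\sin2y$;
\item[(ii)] the disk, with $k=4$, $\lambda=j_{2,1}^2$ and
$w=CJ_2(\sqrt\lambda\, r)\cos2\theta$;
\item[(iii)] the disk, with $k=5$, $\lambda=j_{5/2,1}^2$ and
$w=CJ_{5/2}(\sqrt\lambda\, r)\sin\frac52\theta$.
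\end{itemize}
In (i) and (ii) we have $\lambda_3(\Omega)<\lambda_4(\Omega)=\lambda$. In each
case the zero set of $w$ consists of $k$ segments issuing from $O$, and
$\nabla w\ne0$ on these segments in $\Omega\setminus\{O\}$. They divide $\Omega$
into congruent cells $D_1,\dots,D_k$. We put $w_i=w\mathbf 1_{D_i}$ and choose $C$
so that $\|w_i\|=1$. Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to
$L^2$.

In (i) and (ii) let $\HH=H^1_0(\Omega)$. Since a point has zero capacity,
$C_c^\infty(\Omega\setminus\{O\})$ is dense in $\HH$. In (iii) a ``function'' means
a function of $r\in(0,1)$ and $\theta\in\mathbb R$ with
$v(r,\theta+2\pi)=-v(r,\theta)$, and $\HH$ is the $H^1$ completion of the smooth
functions of this kind that vanish near $r=0$ and $r=1$. The product of two such
functions is single valued on $\Omega$, and so is the scalar product of their
gradients.

In all cases $w_i\in\HH$. Let
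$$Q(u,v)=\int_\Omega(\nabla u\cdot\nabla v-\lambda uv),\qquad Q(v)=Q(v,v),$$
and let $L=-\Delta-\lambda$ be the self-adjoint operator associated with $Q$ on
$\HH$. It has discrete spectrum, and $Lw=0$.

\begin{lem}\label{lem1}
Let $1\le p<\infty$ and let $v\in\HH$ be real. Put $b_i=\langle w_i,v\rangle$,
$d_i=Q(w_i,v)$ and
$$\Theta(v)=Q(v)-2\sum_{i=1}^kb_id_i+\frac{p-1}{2\lambda}\sum_{i=1}^kd_i^2 .$$
If $\Theta(v)<0$, then $\LL_{k,p}(\Omega)<\lambda$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem1}:} Since $\Theta$ is continuous on $\HH$, we
may assume that $v$ is smooth and has compact support in $\Omega\setminus\{O\}$.
Let $f=w+\epsilon v$. On the support of $v$, zero is a regular value of $w$. By the
implicit function theorem, for small $\epsilon$ the zero set of $f$ consists of $k$
curves that are $O(\epsilon)$-close in $C^1$ to the original segments and coincide
with them near $O$ and near $\partial\Omega$. These curves divide $\Omega$ into $k$
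simply connected domains $D_i^\epsilon$ with
$|D_i^\epsilon\triangle D_i|=O(\epsilon)$. The restriction of $f$ to
$D_i^\epsilon$ (of a branch of $f$, in case (iii)) belongs to
$H^1_0(D_i^\epsilon)$. Therefore
$$\lambda_1(D_i^\epsilon)\le\lambda+\frac{q_i}{n_i},\qquad
q_i=\int_{D_i^\epsilon}(|\nabla f|^2-\lambda f^2),\qquad
n_i=\int_{D_i^\epsilon}f^2 .$$

On $D_i^\epsilon\triangle D_i$ we have $f=O(\epsilon)$, so
$n_i=1+2\epsilon b_i+O(\epsilon^2)$. Since $Lf=\epsilon Lv$ and $f$ vanishes on
$\partial D_i^\epsilon$,
$$q_i=\epsilon\int_{D_i^\epsilon}f\,Lv
=\epsilon\int_{D_i}w\,Lv+O(\epsilon^2)=\epsilon d_i+O(\epsilon^2).$$
The sum of the $q_i$ is known exactly, because $Q(w,\cdot)=0$:
$$\sum_iq_i=Q(f)=\epsilon^2Q(v).$$
Thus the numbers $\delta_i=q_i/n_i=q_i-2\epsilon^2b_id_i+O(\epsilon^3)$ satisfy
$$\sum_i\delta_i=\epsilon^2\Big(Q(v)-2\sum_ib_id_i\Big)+O(\epsilon^3),\qquad
\delta_i^2=\epsilon^2d_i^2+O(\epsilon^3).$$
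By Taylor's formula,
$$\sum_i\Big(\frac{\lambda_1(D_i^\epsilon)}{\lambda}\Big)^p
\le\sum_i\Big(1+\frac{\delta_i}\lambda\Big)^p
=k+\frac{p\,\epsilon^2}{\lambda}\,\Theta(v)+O(\epsilon^3).$$
The right hand side is less than $k$ for small $\epsilon\ne0$. $\Box$

\medskip

Let $\{\varphi_j\}$ be an orthonormal basis of eigenfunctions of $-\Delta$ in
$\HH$, with eigenvalues $\mu_j$. For $h\ne0$ orthogonal to $\ker L$, define
$$A(h)=\frac{\langle h,L^{-1}h\rangle}{\|h\|^2}
=\frac1{\|h\|^2}\sum_{\mu_j\ne\lambda}
\frac{|\langle h,\varphi_j\rangle|^2}{\mu_j-\lambda}.$$

\begin{lem}\label{lem2}
Let $h=\sum_ic_iw_i\ne0$, with $c_i\in\mathbb C$, be orthogonal to $\ker L$. Then
$$\LL_{k,p}(\Omega)<\lambda\qquad\text{for}\quad1\le p<1+2\lambda A(h).$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem2}:} The number $A(h)$ is a weighted mean of
the corresponding numbers for the real and imaginary parts of $h$. So we may assume
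that $h$ is real. Take $v=L^{-1}h\in\HH$ in Lemma \ref{lem1}. Then
$d_i=\langle w_i,h\rangle=c_i$, and
$$Q(v)=\sum_ib_id_i=\langle h,v\rangle,\qquad\sum_id_i^2=\|h\|^2 .$$
Hence $\Theta(v)=\big(\frac{p-1}{2\lambda}-A(h)\big)\|h\|^2<0$. $\Box$

\medskip

In cases (i) and (ii) we apply Lemma \ref{lem2} to $h=|w|$. This corresponds to
enlarging two opposite cells at the expense of the other two.

\begin{lem}\label{lem3}
In case (i), $|w|$ is orthogonal to $\ker L$ and $A(|w|)>\frac1{10}$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem3}:} On $(0,\pi)$ we have
$$|\sin2x|=\sum_{m\ \mathrm{odd}}\beta_m\sin mx,\qquad
\beta_1=\frac8{3\pi},\quad\beta_3=\frac8{5\pi},\quad\sum_m\beta_m^2=1 .$$
The kernel of $L$ is spanned by $\sin2x\sin2y$, so it is orthogonal to $|w|$, and
$$A(|w|)=\sum_{m,n\ \mathrm{odd}}\frac{\beta_m^2\beta_n^2}{m^2+n^2-8}.$$
Only the term $(1,1)$ is negative. Keeping it together with $(1,3)$ and $(3,1)$
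gives
$$A(|w|)\ge\Big(\frac8\pi\Big)^4\Big(\frac1{225}-\frac1{486}\Big)=0.1003\ldots>\frac1{10}.
\qquad\Box$$

\medskip

On the disk we separate variables. On functions of angular frequency $m$, the
operator $-\Delta$ acts as
$$H_m=-\partial_r^2-\frac1r\partial_r+\frac{m^2}{r^2}\qquad\text{in }L^2((0,1),r\,dr).$$
Let $\nu=k/2$, and let $R$ be the multiple of $J_\nu(\sqrt\lambda\,r)$ that has
unit norm in this space. It is the ground state of $H_\nu$. Consequently
\begin{equation}\label{radial}
(H_m-\lambda)R=\frac{m^2-\nu^2}{r^2}\,R,\qquad\text{and}\qquad
H_m-\lambda\ge m^2-\nu^2>0\quad\text{if }|m|>\nu .
\end{equation}
Numerical values of Bessel zeros and of the sine integral are standard \cite{as};
they are quoted to the digits shown.

\begin{lem}\label{lem4}
In case (ii), $|w|$ is orthogonal to $\ker L$ and $A(|w|)>0.029$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem4}:} The function $|w|$ is a multiple of
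$R(r)|\cos2\theta|$. Its angular frequencies are multiples of $4$, and frequency
zero carries the fraction $8/\pi^2$ of $\||w|\|^2$. By (\ref{radial}) the nonzero
frequencies are orthogonal to $\ker L$ and contribute nonnegative amounts to
$A(|w|)$.

The eigenvalues of $H_0-\lambda$ are $s_n=j_{0,n}^2-\lambda$. The values
$$j_{2,1}=5.13562,\quad j_{0,1}=2.40483,\quad j_{0,2}=5.52008,\quad j_{0,3}=8.65373$$
give
$$\lambda=26.375,\qquad s_1=-20.591,\qquad s_2=4.097,\qquad s_3=48.512 .$$
No $s_n$ vanishes, so $|w|\perp\ker L$. Let $a_n$ be the squared coefficients of $R$
in the normalized eigenfunctions of $H_0$. Then $\sum a_n=1$ and
\begin{equation}\label{two}
A(|w|)\ge\frac8{\pi^2}\Big(\frac{a_1}{s_1}+\frac{a_2}{s_2}\Big).
\end{equation}

We bound $a_2$ from below by means of two moments. Put $\kappa=j_{2,1}$ and
$J=J_2'(\kappa)=-0.33967$. The recurrence relations give $J_1(\kappa)=J$ and
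$J_0(\kappa)=2J/\kappa$, and we have $\int_0^1J_2(\kappa r)^2r\,dr=J^2/2$. We also
use
$$\int_0^x\frac{J_2(t)^2}t\,dt=\frac{1-J_0(x)^2-2J_1(x)^2-J_2(x)^2}4,\qquad
\int_0^\infty\frac{J_2(t)^2}{t^3}\,dt=\frac1{24}.$$
The first identity is checked by differentiation. The second is a
Weber-Schafheitlin integral \cite[\S13.41]{watson}. By (\ref{radial}) with $m=0$,
\begin{align*}
M_1&:=\sum_na_ns_n=-4\int_0^1\frac{R^2}r\,dr=4+\frac8\lambda-\frac2{J^2}>-13.04,\\
M_2&:=\sum_na_ns_n^2=16\int_0^1\frac{R^2}{r^3}\,dr\le\frac{4\lambda}{3J^2}<305 .
\end{align*}
The polynomial $(s-s_1)(s_3-s)$ is nonpositive at every $s_n$ with $n\ne2$. Hence
$$a_2(s_2-s_1)(s_3-s_2)\ge-M_2+(s_1+s_3)M_1-s_1s_3>329 .$$
Since $(s_2-s_1)(s_3-s_2)<1097$, we obtain $a_2>0.29$, and so $a_1<0.71$. Now
(\ref{two}) gives
$$A(|w|)>\frac8{\pi^2}\Big(\frac{0.29}{4.1}-\frac{0.71}{20.5}\Big)>0.029.\qquad\Box$$

\medskip

By Lemmas \ref{lem3} and \ref{lem4}, $1+2\lambda A(|w|)$ exceeds $2.6$ for the
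square and $2.52$ for the disk. Lemma \ref{lem2} and Theorem B now give Theorem
\ref{thm1}. $\Box$

\section{Five sectors of the disk}

In this section we work in case (iii), so $\nu=\frac52$ and the angular frequencies
belong to $\mathbb Z+\frac12$. We write $\kappa=j_{5/2,1}=5.76346$, so that
$\lambda=\kappa^2=33.2175$.

\begin{lem}\label{lem5}
The operator $H_{1/2}-\lambda$ is invertible, and
$$\langle R,(H_{1/2}-\lambda)^{-1}R\rangle>-0.0014,\qquad
\int_0^1\frac{R^2}{r}\,dr<3.1 .$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem5}:} The normalized eigenfunctions of
$H_{1/2}$ are $\sqrt{2/r}\,\sin n\pi r$, with eigenvalues $n^2\pi^2$. We have
$$\lambda-\pi^2=23.348,\qquad4\pi^2-\lambda=6.261,$$
so $H_{1/2}-\lambda$ is invertible and has exactly one negative eigenvalue. Let
$a_n$ be the squared coefficients of $R$ in this basis.

The function $R$ is a multiple of $r^{-1/2}S(\kappa r)$, where
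$$S(t)=\sqrt{\frac{\pi t}2}\,J_{5/2}(t)=-\sin t-3\frac d{dt}\Big(\frac{\sin t}t\Big).$$
With $\sin\kappa=-0.49664$ and $\cos\kappa=0.86796$ we have
$$\int_0^1S(\kappa r)^2\,dr=\frac12S'(\kappa)^2,\qquad
S'(\kappa)=\frac{\sin\kappa}\kappa-\cos\kappa=-0.9541 .$$
An integration by parts gives
$$I:=\int_0^1S(\kappa r)\sin2\pi r\,dr
=\frac{2\pi\sin\kappa}{4\pi^2-\lambda}
+\frac{3\pi}\lambda\big(\Si(2\pi+\kappa)-\Si(2\pi-\kappa)\big),$$
where $\Si(x)=\int_0^xt^{-1}\sin t\,dt$. Here $\Si(2\pi+\kappa)=1.50297$ and
$\Si(2\pi-\kappa)=0.51199$, so $I=-0.2172$. Therefore
$$a_2=\frac{4I^2}{S'(\kappa)^2}>0.205,\qquad a_1\le1-a_2<0.795,$$
and
$$\langle R,(H_{1/2}-\lambda)^{-1}R\rangle
\ge\frac{0.205}{6.27}-\frac{0.795}{23.34}>-0.0014 .$$
Finally, (\ref{radial}) with $m=\frac12$ gives
$$6\int_0^1\frac{R^2}r\,dr=\sum_na_n(\lambda-n^2\pi^2)\le a_1(\lambda-\pi^2)<18.6 .
\qquad\Box$$

\subsection{Proof of Theorem \ref{thm2}}

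Let $\ell=2\pi/5$. Define
$$g(\theta)=e^{-4\pi ij/5}\sin\nu\theta\quad\text{for }j\ell<\theta<(j+1)\ell,\quad
j\in\mathbb Z,$$
and let $h=R(r)g(\theta)$. This is a complex linear combination of
$w_1,\dots,w_5$. Since $g(\theta+\ell)=e^{i\pi/5}g(\theta)$, the frequencies of $g$
belong to $\frac12+5\mathbb Z$. For such $m$ its Fourier coefficient is
$$\frac1\ell\int_0^\ell e^{-im\theta}\sin\nu\theta\,d\theta
=\frac{\nu\,(1+e^{-i\pi/5})}{\ell\,(\nu^2-m^2)} .$$
The mean of $|g|^2$ is $\frac12$. So frequency $m$ carries the fraction
$$\gamma_m=\frac{50\cos^2(\pi/10)}{\ell^2(\nu^2-m^2)^2}
=\frac{28.639\ldots}{(\nu^2-m^2)^2}$$
of $\|h\|^2$. In particular $\gamma_{1/2}<0.8$ and $\gamma_{-9/2}>0.146$.

Every frequency of $h$ other than $\frac12$ satisfies $|m|>\nu$. By (\ref{radial})
and Lemma \ref{lem5}, $h\perp\ker L$, and
$$A(h)=\sum_{m\in\frac12+5\mathbb Z}\gamma_m\langle R,(H_m-\lambda)^{-1}R\rangle,$$
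where all terms with $m\ne\frac12$ are positive. For $m=-\frac92$ the
Cauchy-Schwarz inequality, (\ref{radial}) and Lemma \ref{lem5} give
$$\langle R,(H_m-\lambda)^{-1}R\rangle\ge\frac1{\langle R,(H_m-\lambda)R\rangle}
=\frac1{14\int_0^1R^2r^{-1}dr}>\frac1{43.4}.$$
Consequently
$$A(h)>\frac{0.146}{43.4}-0.8\cdot0.0014>0.002 .$$
Thus $1+2\lambda A(h)>1.13$, and Theorem \ref{thm2} follows from Lemma \ref{lem2}.
$\Box$

\section{The critical exponent for four cells}

In this section $\Omega$ is the square or the disk, and $\lambda=\lambda_4(\Omega)$.
Every eigenfunction with eigenvalue $\lambda$ is a multiple of the function in (i),
or of a rotation of the function in (ii). It has four congruent nodal domains and
the same $L^2$ norm on each of them. Fix $\gamma>0$ such that $\lambda+\gamma$ is at
most the second eigenvalue of such a nodal domain, and at most the least eigenvalue
of $\Omega$ above $\lambda$. Positive constants $c,C,\delta_0$ depend only on
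$\Omega$.

The next lemma says that a partition whose largest eigenvalue is nearly optimal can
lower the sum only at second order.

\begin{lem}\label{lem6}
There are $\delta_0$ and $C$ with the following property. Let $E_1,\dots,E_4$ be a
partition of $\Omega$, let $t_i=\lambda_1(E_i)-\lambda$, and suppose that
$t_i\le\delta\le\delta_0$ for all $i$. Then
$$t_i\ge-8\delta\quad\text{for all }i,\qquad\text{and}\qquad
\sum_it_i\ge-C\sum_it_i^2 .$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem6}:} Let $u_i\ge0$ be a normalized first
eigenfunction of $E_i$, extended by zero. Choose real $c_i$ with $\sum c_i^2=1$ such
that $f=\sum c_iu_i$ is orthogonal to the first three eigenfunctions of $\Omega$.
Write $f=z+g$, where $z\in\ker L$ and $g\perp\ker L$, and put
$\eta=\|g\|_{H^1}$. The expansion of $g$ involves only eigenvalues that are at
least $\lambda+\gamma$. Hence
\begin{equation}\label{gap}
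\delta\ge\sum_ic_i^2t_i=Q(f)=Q(g)\ge c\,\eta^2 .
\end{equation}
In particular $\eta$ is small when $\delta_0$ is small, and
$\|z\|^2=1-\|g\|^2\ge\frac12$. We claim that
\begin{equation}\label{mass}
\Big|c_i^2-\frac14\Big|\le C\eta,\qquad i=1,\dots,4 .
\end{equation}

Let $N_1,\dots,N_4$ be the nodal domains of $z$, and let $\phi_j$ be the normalized
ground state of $N_j$. Set
$$F=(|z|-|g|)^+,\qquad F_j=F\mathbf 1_{N_j},\qquad y_{ij}=\min(F_j,|c_i|u_i).$$
Since $0\le F\le|z|$, the functions $F_j$ and $y_{ij}$ belong to $H^1_0(N_j)$. Since
$F\le|f|=\sum|c_i|u_i$, the function $y_{ij}$ equals $F_j$ where $c_iu_i\ne0$, and it
vanishes elsewhere. Thus the $y_{ij}$ have disjoint positivity sets and
$\sum_iy_{ij}=F_j$. Using $\|\nabla z\|^2=\lambda\|z\|^2$, we get
\begin{equation}\label{pieces}
\sum_{i,j}Q(y_{ij})=Q(F)\le(\|\nabla z\|+\eta)^2-\lambda(\|z\|-\eta)^2\le C\eta .
\end{equation}
Put $\vartheta_{ij}=\int_{\{y_{ij}>0\}}\phi_j^2$. The spectral gap of $N_j$ and the
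Cauchy-Schwarz inequality give
$$Q(y_{ij})\ge\gamma\big(\|y_{ij}\|^2-\langle y_{ij},\phi_j\rangle^2\big)
\ge\gamma(1-\vartheta_{ij})\|y_{ij}\|^2\ge0 .$$
For each $j$ we have $\sum_i\vartheta_{ij}\le1$. So there is an index $i(j)$ such that
$\vartheta_{ij}\le\frac12$ for all $i\ne i(j)$. By (\ref{pieces}),
$\sum_{i\ne i(j)}\|y_{ij}\|^2\le C\eta$, and therefore
$$\|y_{i(j)j}\|^2\ge\|F_j\|^2-C\eta\ge\frac14-C\eta .$$
Let $k_i$ be the number of indices $j$ with $i(j)=i$. Then
$c_i^2\ge\sum_j\|y_{ij}\|^2\ge k_i/4-C\eta$. Since $\sum c_i^2=1$ and $\sum k_i=4$,
it follows that
$$|c_i^2-k_i/4|\le C\eta .$$

It remains to exclude $k_i=0$. By the Faber-Krahn inequality, $|E_i|\ge c$. The
function $z/\|z\|$ is, up to sign and rotation, a fixed function that is nonzero
almost everywhere. Hence $\|z\|_{L^2(E_i)}\ge c$. On the other hand, $f=c_iu_i$ on
$E_i$, so $\|z\|_{L^2(E_i)}\le|c_i|+\eta$. Thus $|c_i|\ge c-\eta$, which forces
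$k_i\ge1$ if $\delta_0$ is small. Then every $k_i$ equals $1$, and (\ref{mass})
follows.

For small $\delta_0$, (\ref{mass}) gives $c_i^2\ge\frac18$. By (\ref{gap}),
$$c_i^2t_i\ge-\sum_{j\ne i}c_j^2t_j\ge-\delta,$$
which is the first assertion. By (\ref{gap}) and (\ref{mass}),
$$\frac14\sum_it_i\ge c\,\eta^2-C\eta\Big(\sum_it_i^2\Big)^{1/2}\ge-C'\sum_it_i^2,$$
which is the second. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm3}:} We first show that
$\LL_{4,p}(\Omega)=\lambda$ for large finite $p$. Suppose that a partition
$E_1,\dots,E_4$ has $p$-mean less than $\lambda$, and put
$\tau_i=\lambda_1(E_i)/\lambda-1$. Then $\tau_i\le4^{1/p}-1\le C/p$. For large $p$,
Lemma \ref{lem6} applies and gives
$$|\tau_i|\le\frac Cp,\qquad\sum_i\tau_i\ge-C\sum_i\tau_i^2 .$$
For $|\tau|\le C/p$ and $p$ large, Taylor's formula yields
$$(1+\tau)^p\ge1+p\tau+\frac{p(p-1)}2\Big(1-\frac Cp\Big)^{p-2}\tau^2
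\ge1+p\tau+cp^2\tau^2 .$$
Therefore
$$\sum_i(1+\tau_i)^p\ge4+p\,(cp-C)\sum_i\tau_i^2\ge4$$
once $p$ is large. This contradicts the choice of the partition.

Finally, the inequalities between power means show that
$$\LL_{4,p}(\Omega)\le\LL_{4,q}(\Omega)\le4^{\frac1p-\frac1q}\,\LL_{4,p}(\Omega),
\qquad1\le p\le q\le\infty .$$
So $\LL_{4,p}(\Omega)$ is continuous and nondecreasing in $p$, and it is at most
$\lambda$. The set of $p$ where it equals $\lambda$ is therefore an interval
$[p_*,\infty]$. We have just shown that $p_*<\infty$, and Theorem \ref{thm1} gives
$p_*>\frac52$. $\Box$

\end{document}
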